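\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{Supersimulators by Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dwork and Tankala (2025) showed that every randomized Boolean function has a \emph{supersimulator}, a polynomial-size circuit that imitates the function well enough to fool circuits polynomially larger than itself. Their proof repeatedly takes a gradient step, projects onto the unit interval, rounds, and bounds the resulting change in squared error. We give a simpler proof that uses none of these four steps. Our simulator is a majority vote among a few distinguishers and a few fair coins, and its analysis is one telescoping identity. The voting rule comes from Cover's (1965) work on predicting binary sequences. The proof slightly improves the size bound, and it extends to arbitrary distinguisher families and growth functions.
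\end{abstract}

\section{Introduction}

Regularity lemmas, beginning with Szemer\'edi's \cite{Sze78}, replace a complicated object by a simple one that a given family of tests cannot tell apart from it. In the version of Trevisan, Tulsiani and Vadhan \cite{TTV09}, the object is any function $g : \{0,1\}^n \to [0,1]$, the tests can be all circuits of a given size, and the replacement is a somewhat larger circuit called a \emph{simulator}.

Building on \cite{DKR21}, Dwork and Tankala \cite{DT25a} showed that the simulator can be far \emph{smaller} than the tests it fools, provided that its size may depend on $g$ within a fixed range. This paper gives a simpler proof of their main theorem, in the following form. Here $\cB(p)$ is the distribution of a bit with mean $p$.

\begin{theorem}[Supersimulators, cf.\ Theorem 1.2 of \cite{DT25a}]
\label{thm:main}
Let $n, k \ge 2$ be integers,\footnote{The statement in \cite{DT25a}, which is for Boolean $g$, does not exclude $n = 1$ or $k = 1$. For $n = 1$, take $h = g$. For $k = 1$, one can use the simulator and the bound for $k = 2$. The literal bound $n + (\log 1/\eps)^{O(1)}$ cannot hold for $k = 1$: when $\eps = 2^{-n-2}$, the $n$-gate tests ``$x = z$ and $y = 1$'' force $\abs{g - h} \le 1/4$ everywhere, so every Boolean function would have a polynomial-size circuit.} let $\eps > 0$, and let $g : \{0,1\}^n \to [0,1]$. There are an integer $s \in [n, n^{k^{1/\eps^2}}]$ and a function $h : \{0,1\}^n \to [0,1]$ of circuit size at most $s$ such that every $A : \{0,1\}^{n+1} \to \{0,1\}$ of size at most $s^k$ satisfies
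\[
    \Abs{\E_{\substack{x \sim \{0,1\}^n \\ y \sim \cB(g(x))}}[A(x,y)] - \E_{\substack{x \sim \{0,1\}^n \\ y \sim \cB(h(x))}}[A(x,y)]} \le \eps.
\]
\end{theorem}

The upper bound on $s$ is a little better than the bound $(n + (\log 1/\eps)^{O(1)})^{k^{1/\eps^2}}$ of \cite{DT25a} and the bound $n^{k^{O(1/\eps^2)}}$ stated in its successor \cite{DT25b}.

To see the idea, picture a committee that votes $\pm 1$ on the label of $x$. It has $T$ seats, all held at first by fair coins. We go through the seats in order. At each seat, the majority of the \emph{other} members is our candidate simulator, and we hand the seat to the best distinguisher against that candidate.

A vote widens the winning margin by one if it agrees with the majority of the others, and narrows it by one if it disagrees. So, in expectation, the net agreement of the new members with the simulated labels is the final margin minus the initial margin. Their net agreement with the true label is at most the final margin. Their total advantage is therefore at most the initial margin, which for $T$ fair coins averages at most $\sqrt{T}$. Hence one of the $T$ distinguishers has advantage $O(1/\sqrt{T})$. Since it was the best available, its candidate is the simulator we want.

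\subsection{Summary of Contributions}

\begin{enumerate}[(1)]
    \item We prove Theorem~\ref{thm:main} from scratch by the hybrid argument above. The simulator is given by a closed formula with no step size. It is a probability over finitely many fair coins, so it lies in $[0,1]$ without projection and has a finite binary expansion without rounding. The change at each step is given by an exact identity in which $g$ does not appear.

    \item With the same vote, we prove the general form of the theorem \cite[Theorem 3.1]{DT25a}, which allows any domain, distinguisher family and growth function. The number of rounds is unchanged, and the overhead is $O(\log(1/\eps))$ gates per round. For this gate count we truncate the output once, at the end.
\end{enumerate}

We do not revisit the other results of \cite{DT25a}, namely the two-function variant with shrinking error and the applications to product distributions.

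\subsection{Related Work}

\paragraph{Earlier Proofs}
Supersimulators are implicit in the work of Dwork, Kim, Reingold, Rothblum and Yona on outcome indistinguishability \cite{DKR21}, and a related result for key-agreement protocols appears in \cite{HNO18}. The closest work to ours is the first construction of \cite{DT25a}, a boosting argument in the style of \cite{TTV09} with the squared error $\E(g - h)^2$ as its potential. We keep from \cite{DKR21,DT25a} the idea of choosing each distinguisher from a class larger than the current simulator.

B{\l}asiok, Gopalan, Hu, Kalai and Nakkiran \cite{BGH24} obtain multicalibration by minimizing squared error, either at a well-chosen model size or with a penalty on size. Their method can be adapted to supersimulators, where it would replace the iteration by an extremal choice. It still needs the projected gradient step and the squared-error estimate to show that the minimizer is regular.

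\paragraph{Sequential Prediction}
The voting rule is not ours. For a fixed input $x$, it is Cover's optimal strategy for predicting a binary sequence nearly as well as the better constant guess \cite{Cov65}, and identity~\eqref{eq:cover} below is his formula for its performance. See \cite{CFH97} for the extension to many experts, and \cite{RS16} for an exposition that includes the device of filling future rounds with coins. A similar device underlies Freund's boost-by-majority algorithm \cite{Fre95}, which was applied to hardcore sets in \cite{KS03}.

It is also known that no-regret algorithms, such as multiplicative weights, yield simulators \cite{CCL18,DLLT23}. Our contribution is to use Cover's rule in this role and to observe how much of the proof then disappears. We have not seen it used for a regularity lemma before.

\subsection{Paper Organization}
Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:construction} analyzes the vote, and then proves Theorem~\ref{thm:main} and its general form.

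\section{Mathematical Background}
\label{sec:background}

Throughout, $\cX$ is a finite set, $\cD$ is a distribution on $\cX$, and $g : \cX \to [0,1]$ is the target. We write $\E_x$ for an average over $x \sim \cD$. In Theorem~\ref{thm:main}, $\cD$ is uniform on $\{0,1\}^n$, although the proof works for any distribution.

\paragraph{Circuits}
The size of a circuit is its number of gates. A gate is any Boolean function of at most two bits, and constants are free. A circuit computes a $[0,1]$-valued function by outputting bits $c_0, c_1, \ldots, c_r$ that represent the value $\sum_j 2^{-j}c_j$. Every Boolean function of $t$ bits has size at most $4 \cdot 2^t$, by branching on one input at a time.

\paragraph{Regularity}
Let $\cF$ be a family of functions $\cX \to [0,1]$. A function $h : \cX \to [0,1]$ is \emph{$(\cF, \eps)$-regular} if $\abs{\E_x[f(x)(g(x) - h(x))]} \le \eps$ for every $f \in \cF$. The advantage of a distinguisher $A$ in Theorem~\ref{thm:main} has the same shape: conditioning on $x$ shows that it equals
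\begin{equation}
\label{eq:advantage}
    \Abs{\E_x\bigl[(A(x,1) - A(x,0))(g(x) - h(x))\bigr]}.
\end{equation}
Following \cite{DT25a}, we let $\cF_{(a,b)}$ consist of the functions $\cX \to [0,1]$ whose value at $x$ is computed by a circuit of size at most $b$ from the values at $x$ of at most $a$ members of $\cF$. Pairs in $\N^2$ are added and compared coordinatewise.

\section{Construction by Majority Vote}
\label{sec:construction}

We first analyze the vote with no reference to complexity. Each theorem then follows by saying who may vote and counting gates.

\subsection{The Vote}

A \emph{voter} is a function $v : \cX \to \{-1,+1\}$. Fix an integer $m \ge 0$, and let $\xi_0, \ldots, \xi_m$ be independent uniform signs. Given voters $v_0, \ldots, v_m$, define for $0 \le t \le m$
\begin{equation}
\label{eq:vote}
    u_t(x) = \sum_{i < t} v_i(x) + \sum_{i > t} \xi_i,
    \qquad
    h_t(x) = \frac{1 + \E_\xi[\sgn u_t(x)]}{2},
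\end{equation}
where $\sgn 0 = 0$. Thus $h_t(x)$ is the probability that $+1$ wins a vote among the first $t$ voters and $m - t$ coins, with ties broken at random. By symmetry, $h_0 = 1/2$. Since $h_t$ depends only on $v_0, \ldots, v_{t-1}$, we are free to choose $v_t$ after seeing $h_t$.

\begin{lemma}
\label{lem:vote}
For any voters $v_0, \ldots, v_m$, some $t \in \{0, \ldots, m\}$ satisfies
\[
    \E_x\bigl[v_t(x)(g(x) - h_t(x))\bigr] \le \frac{1}{2\sqrt{m+1}}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and drop it from the notation. Since $u_t$ is an integer and $v_t, \xi_t$ are signs,
\[
    \abs{u_t + v_t} - \abs{u_t + \xi_t} = (v_t - \xi_t)\sgn u_t.
\]
Sum over $t$ and average over the coins. The left side telescopes, because $u_t + v_t = u_{t+1} + \xi_{t+1}$. On the right, $\xi_t$ drops out, because it has mean zero and is independent of $u_t$. This leaves
\begin{equation}
\label{eq:cover}
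    \Abs{\sum_t v_t} - \E_\xi\Abs{\sum_t \xi_t} = \sum_t v_t(2h_t - 1).
\end{equation}
We also have $\sum_t v_t(2g - 1) \le \abs{\sum_t v_t}$, since $\abs{2g - 1} \le 1$. Subtracting \eqref{eq:cover} and applying Cauchy--Schwarz,
\[
    2\sum_t v_t(g - h_t) \le \E_\xi\Abs{\sum_t \xi_t} \le \sqrt{m+1}.
\]
Now average over $x$ and take the smallest of the $m + 1$ terms.
\end{proof}

\subsection{Boolean Circuits}

The lemma places no limit on the complexity of $v_t$, so we may draw it from circuits much larger than $h_t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m = \lfloor 1/(4\eps^2) \rfloor$ and $s_t = n^{k^{2(m+t)}}$, so that $n \le s_0 \le \cdots \le s_m \le n^{k^{1/\eps^2}}$. Let $\cV_t$ consist of the voters $\pm(2b - 1)$ with $b$ a Boolean function of size at most $s_t^k$. For $t = 0, \ldots, m$ in turn, choose $v_t \in \cV_t$ to maximize $\E_x[v_t(g - h_t)]$. By Lemma~\ref{lem:vote}, this maximum is at most $\eps$ for some $t$. Take $h = h_t$ and $s = s_t$. If $A$ has size at most $s^k$, then $A(\cdot,1) - A(\cdot,0)$ is the average of the members $2A(\cdot,1) - 1$ and $1 - 2A(\cdot,0)$ of $\cV_t$. Since $\cV_t = -\cV_t$, the advantage \eqref{eq:advantage} is at most $\eps$.

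It remains to count the gates of $h_t$. As $h_0$ is constant, suppose that $t \ge 1$, and put $q = s_{t-1}^k \ge 4^{4^m}$. By \eqref{eq:vote}, $h_t(x)$ is a multiple of $2^{-m}$ determined by the outputs of $t$ circuits of size at most $q$. Computing its $m + 1$ bits from those outputs by brute force takes at most $4(m+1)2^m \le q$ gates. So $h_t$ has size at most $(t+1)q \le q^2 \le q^k = s_t$.
\end{proof}

\subsection{Arbitrary Distinguisher Families}

In the general form of the theorem, any function $G$ takes the place of $s \mapsto s^k$, and complexity is measured relative to any family $\cF$.

\begin{theorem}[cf.\ Theorem 3.1 of \cite{DT25a}]
\label{thm:general}
Let $\cF$ be a family of functions $\cX \to [0,1]$, let $\eps \in (0, 1/2)$, and let $G : \N^2 \to \N^2$. Define
\[
    S_0 = (1,1), \qquad S_{t+1} = S_t + G(S_t) + \bigl(0, \lceil C\log(1/\eps) \rceil\bigr),
\]
where $C$ is a sufficiently large absolute constant. Then for every $\cD$ and $g$, there are $s \le S_{\lfloor 1/(3\eps^2) \rfloor}$ and $h \in \cF_s$ such that $h$ is $(\cF_{G(s)}, \eps)$-regular.
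\end{theorem}

Two details differ from the circuit case. Distinguishers are now real-valued, so we let their binary digits do the voting. The gate budget is tighter, so we count the votes before looking up the answer.

\begin{proof}
Let $m = \lfloor 1/(3\eps^2) \rfloor$, and let $\cV_t$ consist of the voters $\pm(2b - 1)$ with $b$ a Boolean function in $\cF_{G(S_t) + (0,1)}$. This set is finite, because $\cX$ is, and it contains the constant $1$. Choose each $v_t \in \cV_t$ to maximize $\E_x[v_t(g - h_t)]$. By Lemma~\ref{lem:vote}, for some $t$ this maximum is at most $\sqrt{3}\eps/2 < 7\eps/8$.

Let $f \in \cF_{G(S_t)}$ have output bits $c_0, c_1, \ldots$, padded with zeros. Since $c_0 = 1$ forces $f = 1$,
\[
    f = \sum_{j \ge 1} 2^{-j} b_j, \qquad \text{where } b_j = c_0 \vee c_j.
\]
Each $b_j$ is the average of the members $2b_j - 1$ and $1$ of $\cV_t$. Hence $f$ and $-f$ are convex combinations of members of $\cV_t$, and $h_t$ is $(\cF_{G(S_t)}, 7\eps/8)$-regular. Truncating $h_t$ after $\lceil \log_2(8/\eps) \rceil$ binary places gives an $(\cF_{G(S_t)}, \eps)$-regular function $h$.

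If $t = 0$, then $h$ is constant. Otherwise, compute $h(x)$ by evaluating $v_0(x), \ldots, v_{t-1}(x)$, counting the votes for $+1$, and looking up the count in a table with $t + 1$ rows. The count and the table entries have $O(\log(1/\eps))$ bits, so each vote and each row adds $O(\log(1/\eps))$ gates. The total cost is $\sum_{i < t} G(S_i) + (0, O(t\log(1/\eps))) \le S_t$. We may therefore take $s = S_t \le S_m$.
\end{proof}

\end{document}
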